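\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of birational invariance\\ in Lawson homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Hu's theorem that $L_1H_k(X)_{hom}$ and
$L_{n-2}H_k(X)_{hom}$ are birational invariants of a projective
manifold $X$ of dimension $n$. The method is to apply localization to
the homotopy fibre of the cycle class map. It needs neither weak
factorization nor a blowup formula, and it uses no intersection theory
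on cycle spaces.
\end{abstract}

\section{Introduction}

A \emph{variety} will mean a reduced quasi-projective scheme over
$\C$, and a \emph{projective manifold} a smooth irreducible projective
variety. We write $H_k(V)$ for the integral Borel--Moore homology of a
variety $V$; it is singular homology when $V$ is projective. The
algebraic $p$-cycles on $V$ form a topological group $\cZ_p(V)$, whose
homotopy groups are the \textbf{Lawson homology} groups
$$L_pH_k(V):=\pi_{k-2p}\,\cZ_p(V),\qquad k\geq 2p\geq 0$$
(see \cite{La}, \cite{F1}, \cite{LF1}). They are compared with
ordinary homology by the \textbf{cycle class maps}
$\Phi_{p,k}:L_pH_k(V)\to H_k(V)$ of Friedlander and Mazur \cite{FM},
and one puts
$$L_pH_k(V)_{hom}:=\ker\Phi_{p,k}.$$
For a projective manifold $X$, the group $L_pH_{2p}(X)$ consists of
the $p$-cycles modulo algebraic equivalence, and $\Phi_{p,2p}$ is the
usual cycle class (\cite{F1}, \cite{FM}). So $L_pH_{2p}(X)_{hom}$ is
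the \textbf{Griffiths group} of $p$-cycles.

Our purpose is to reprove the following result.

\begin{Th}[Hu \cite{Hu}]\label{main}
Let $\varphi:X\dashrightarrow X'$ be a birational map of projective
manifolds of dimension $n$, and let $p\geq 0$ be equal to $1$ or to
$n-2$. For every $k\geq 2p$, the map $\varphi$ induces an isomorphism
$$\varphi_*:L_pH_k(X)_{hom}\stackrel{\cong}{\longrightarrow}
L_pH_k(X')_{hom}.$$
If $X$ is rational, these groups are zero.
\end{Th}

\begin{Cor}[\cite{Hu}]\label{cor}
On a rational projective manifold of dimension at most $4$, all the
maps $\Phi_{p,k}$ are injective.
\end{Cor}

There are two earlier proofs. Hu \cite{Hu} extends the projective
bundle theorem, derives a blowup formula by means of Gysin maps,
carries out separate diagram chases for the two values of $p$, and
concludes by the weak factorization theorem (\cite{AKMW}, \cite{Wl}).
Hu and Li \cite[\S 6.1]{HL} let the graph $\Gamma$ of $\varphi$ act as
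a correspondence. The cycle $\Gamma^t\circ\Gamma-\Delta_X$ is
supported over proper subvarieties, and it acts as zero on the groups
in question by a support argument going back to Peters \cite{Pe}. That
last deduction is brief, but it rests on the intersection theory of
cycle spaces developed in \cite{FG}, \cite{Pe} and \cite{HL}. This
comprises Gysin maps built by deformation to the normal cone,
intersection products, the projection and base change formulas, and
the composition law for correspondences, together with their extension
to cycles of negative dimension and their compatibility with $\Phi$.

The proof below dispenses with that theory, and also with weak
factorization and the projective bundle and blowup formulas. From
Lawson homology it takes localization, homotopy invariance, the
Dold--Thom theorem and Friedlander's computation for divisors. Both
earlier proofs depend on all four. From classical geometry it takes
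Hironaka's elimination of indeterminacy and the pull-back on ordinary
Chow groups and homology.

The idea is to replace the kernel of $\Phi$, which has no localization
sequence, by the homotopy fibre of $\Phi$, which has one. The fibre is
trivial on $\C\times T$ when $p=1$, and on projective manifolds of
dimension less than $n$ when $p=n-2$. In either case it does not see
what a blowup adds.

Several ingredients are borrowed. The comparison of the two
localization sequences of a blowup is the starting point of \cite{Hu}.
The induction in Proposition \ref{bundle} follows the usual pattern
for projective bundles, as in \cite{FG}. The cone of the cycle map,
which carries the same information as the fibre in the degrees we use,
is a known object; Hu and Wu \cite[\S 2]{HW} use it to study the image
of $\Phi_{1,k}$. The presentation (\ref{coker}) below is analogous to
the Bloch--Ogus description of the Griffiths group in codimension two
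\cite{BO}. Applying Hironaka's theorem twice, as in Section 4, is an
old device in birational geometry.

\section{Basic facts on Lawson homology}

For a variety $V$ with projective closure $\overline V$, the
topological group
$\cZ_p(V)=\cZ_p(\overline V)/\cZ_p(\overline V-V)$ does not depend on
$\overline V$. Proper push-forward, flat pull-back and the Cartesian
product of cycles are continuous (\cite{F1}, \cite{LF1}, \cite{LF2}).
We use the following results.

\begin{enumerate}
\item[(A)] \emph{Localization} (\cite{LF1}, \cite{LF2}). If
$Z\subset V$ is closed with complement $U$, then
$\cZ_p(Z)\to\cZ_p(V)\to\cZ_p(U)$ is a fibration sequence.

\item[(B)] \emph{Homotopy invariance} (\cite[Prop.~2.3]{FG}). The map
$\cZ_p(V)\to\cZ_{p+m}(V\times\C^m)$, $c\mapsto c\times\C^m$, is a weak
homotopy equivalence.

\item[(C)] \emph{The Dold--Thom theorem} (\cite{DT}). There is an
isomorphism $\pi_k\cZ_0(V)\cong H_k(V)$, natural for proper maps and
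compatible with suspension. Here $\cZ_0(V)$ is the free abelian group
on the one-point compactification of $V$, with the point at infinity
set equal to zero.

\item[(D)] \emph{Divisors} (\cite[Theorem 4.6]{F1}; see also
\cite[\S 5]{Vo}). On a projective manifold of dimension $p+1$, the map
$\Phi_{p,k}$ is bijective for $k>2p$ and injective for $k=2p$.
\end{enumerate}

We also recall the standard description of the cycle class map on the
level of spaces (\cite[\S 2]{FG}, \cite[\S 1]{F2}). Regard $S^{2p}$ as
$\C^p\cup\{\infty\}$ and consider the continuous homomorphism
$$\theta_V:\cZ_p(V)\longrightarrow\Omega^{2p}\cZ_p(V\times\C^p),\qquad
\theta_V(c)(t)=c\times\{t\},\quad\theta_V(c)(\infty)=0 .$$
By (B) and (C), the group $\pi_{k-2p}$ of the target is $H_k(V)$. The
map induced by $\theta_V$ on $\pi_{k-2p}$ is the $p$-th iterate of the
Friedlander--Mazur $s$-map, which is $\Phi_{p,k}$.

Fix $p\geq 0$. Let $\cF(V)$ be the homotopy fibre of $\theta_V$ over
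$0$. It is a topological abelian group, and we set
$$R_k(V):=\pi_{k-2p}\,\cF(V),\qquad k\geq 2p.$$
Since $\theta$ commutes with proper push-forward of cycles, $R_k$ is a
covariant functor for proper morphisms. For $k\geq 2p$ there is a
natural exact sequence
\begin{equation}\label{les}
L_pH_{k+1}(V)\stackrel{\Phi}{\to}H_{k+1}(V)\to R_k(V)\to
L_pH_k(V)\stackrel{\Phi}{\to}H_k(V),
\end{equation}
and hence a natural exact sequence
\begin{equation}\label{coker}
H_{k+1}(V)\to R_k(V)\to L_pH_k(V)_{hom}\to 0 .
\end{equation}

\begin{Lemma}\label{loc}
If $Z\subset V$ is closed with complement $U$, there is an exact
sequence
$$\cdots\to R_{k+1}(U)\to R_k(Z)\to R_k(V)\to R_k(U)\to\cdots\to
R_{2p}(V)\to R_{2p}(U).$$
A proper morphism $f:W\to V$ maps the sequence of $(W,f^{-1}Z)$ to
that of $(V,Z)$.
\end{Lemma}

\begin{proof}
Apply (A) to $(V,Z)$ and to $(V\times\C^p,Z\times\C^p)$, and loop the
second sequence $2p$ times. The maps $\theta_Z,\theta_V,\theta_U$ form
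a strictly commutative map between these two fibration sequences. So
their homotopy fibres form a homotopy fibration sequence
$\cF(Z)\to\cF(V)\to\cF(U)$, and we take homotopy groups. Every map in
the construction commutes with push-forward of cycles by $f$.
\end{proof}

\begin{Lemma}\label{van}
We have $R_k(V)=0$ for all $k\geq 2p$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $V=\C^p\times T$ for a variety $T$;
\item[\rm(b)] $V$ is a projective manifold of dimension at most $p+1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Consider the commutative square
$$\begin{array}{ccc}
\cZ_0(T)&\longrightarrow&\Omega^{2p}\cZ_0(T\times\C^p)\\
\downarrow&&\downarrow\\
\cZ_p(\C^p\times T)&\stackrel{\theta_V}{\longrightarrow}&
\Omega^{2p}\cZ_p(\C^p\times T\times\C^p).
\end{array}$$
The vertical maps come from $c\mapsto\C^p\times c$ and are weak
equivalences by (B). The top map is given by the same formula as
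$\theta$. By (C) it induces the suspension isomorphisms
$H_j(T)\cong H_{j+2p}(T\times\C^p)$. Hence $\theta_V$ is a weak
equivalence.

(b) By (\ref{les}), it suffices that $\Phi_{p,k}$ be bijective for
$k>2p$ and injective for $k=2p$. If $\dim V=p+1$, this is (D). If
$\dim V\leq p$, the source and target of $\Phi_{p,k}$ both vanish,
except when $k=2p=2\dim V$. In that case both are infinite cyclic and
generated by $[V]$.
\end{proof}

\section{The fibre of the cycle map for blowups}

Call a proper morphism $f:W\to V$ \emph{good} if
$f_*:R_k(W)\to R_k(V)$ is bijective for $k>2p$ and injective for
$k=2p$.

\begin{Lemma}\label{glue}
Let $f:W\to V$ be proper, and let $Z\subset V$ be closed with
complement $U$. If $f^{-1}Z\to Z$ and $f^{-1}U\to U$ are good, then so
is $f$.
\end{Lemma}

\begin{proof}
Use the map of exact sequences in Lemma \ref{loc}. The map into
$R_{k+1}(U)$ is onto, and the maps into $R_k(Z)$ and $R_k(U)$ are
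injective. By the four lemma, the map into $R_k(V)$ is injective. If
$k>2p$, the maps into $R_k(Z)$ and $R_k(U)$ are onto and the map into
$R_{k-1}(Z)$ is injective, so the map into $R_k(V)$ is onto.
\end{proof}

\begin{Prop}\label{bundle}
Let $p=1$. For a vector bundle $E$ of rank $r\geq 1$ on a variety $Y$,
the projection $\PP(E)\to Y$ is good.
\end{Prop}

\begin{proof}
The bundle is trivial over a nonempty open subset of $Y$. By Lemma
\ref{glue} and Noetherian induction, we may therefore assume that
$\PP(E)=\PP^{r-1}\times Y$. For $i\geq 1$, the complement of
$\PP^{i-1}\times Y$ in $\PP^i\times Y$ is $\C^i\times Y$. By Lemmas
\ref{van}(a) and \ref{loc}, each of the inclusions
$$Y=\PP^0\times Y\subset\PP^1\times Y\subset\cdots\subset
\PP^{r-1}\times Y$$
induces isomorphisms on all $R_k$. Their composite is a section of the
projection, so the projection induces isomorphisms too.
\end{proof}

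\begin{Th}\label{blowup}
Let $\sigma:\tilde X\to X$ be the blowup of an $n$-dimensional
projective manifold along a smooth irreducible closed subvariety $Y$
of codimension at least $2$. If $p=1$ or $p=n-2$, then
$$\sigma_*:L_pH_k(\tilde X)_{hom}\to L_pH_k(X)_{hom}$$
is an isomorphism for all $k\geq 2p$.
\end{Th}

\begin{proof}
Let $D=\PP(N_{Y/X})$ be the exceptional divisor. The morphism $D\to Y$
is good. For $p=1$ this is Proposition \ref{bundle}, and for $p=n-2$
we have $R_k(D)=R_k(Y)=0$ by Lemma \ref{van}(b). Since $\sigma$ is an
isomorphism over $X-Y$, it is good by Lemma \ref{glue}.

Now (\ref{coker}) gives a commutative diagram with exact rows
$$\begin{array}{ccccccc}
H_{k+1}(\tilde X)&\to&R_k(\tilde X)&\to&L_pH_k(\tilde X)_{hom}&\to&0\\
\downarrow&&\downarrow&&\downarrow\\
H_{k+1}(X)&\to&R_k(X)&\to&L_pH_k(X)_{hom}&\to&0.
\end{array}$$
The left vertical arrow is onto by Poincar\'e duality, because
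$\sigma$ has degree one. The middle one is injective, so the right one
is injective. For $k>2p$ the middle arrow is onto, and then so is the
right one.

For $k=2p$, surjectivity is a classical statement about Griffiths
groups. Let $c$ be a homologically trivial class in the Chow group of
$p$-cycles on $X$. Its pull-back $\sigma^*c$ is homologically trivial,
and $\sigma_*\sigma^*c=c$ (\cite[Corollary 19.2 and Proposition
6.7(b)]{Fu}). The class of $\sigma^*c$ modulo algebraic equivalence is
the required preimage.
\end{proof}

\section{Proof of the main theorem}

We pass from blowups to birational maps by elimination of
indeterminacy.

\begin{Th}[Hironaka \cite{Hi}]\label{hir}
Let $\psi:X\dashrightarrow W$ be a rational map of projective
manifolds. There is a finite composite $\tau:\tilde X\to X$ of
blowups, along smooth irreducible centres of codimension at least $2$,
such that $\psi\circ\tau$ is a morphism.
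\end{Th}

\begin{proof}[Proof of Theorem \ref{main}]
All push-forwards below are taken on $L_pH_k(-)_{hom}$.

\medskip\noindent\textbf{Step 1: birational morphisms.}
Let $f:W\to X$ be any birational morphism of $n$-dimensional
projective manifolds. Theorem \ref{hir}, applied to $f^{-1}$, gives a
birational morphism $g:\tilde X\to W$ such that $fg$ is a composite of
blowups. By Theorem \ref{blowup}, $f_*g_*$ is bijective. Thus $f_*$ is
onto and $g_*$ is injective. Since $f$ was an arbitrary birational
morphism, $g_*$ is onto as well. So $g_*$ is bijective, and therefore
$f_*$ is bijective.

\medskip\noindent\textbf{Step 2: birational maps.}
By Theorem \ref{hir}, there is a birational morphism $f:W\to X$ of
projective manifolds such that $f'=\varphi f$ is a morphism. By Step 1,
$$\varphi_*:=f'_*\circ(f_*)^{-1}$$
is an isomorphism. It is unchanged if $(f,f')$ is replaced by
$(fh,f'h)$ for a birational morphism $h$ of projective manifolds. Any
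two choices of $W$ are dominated by a third, again by Theorem
\ref{hir}. So $\varphi_*$ depends only on $\varphi$.

\medskip\noindent\textbf{Step 3: rational manifolds.}
For $m\leq p$ we have $R_k(\PP^m)=0$ by Lemma \ref{van}(b). For $m>p$
the same follows by induction from Lemmas \ref{loc} and \ref{van}(a),
since $\PP^m-\PP^{m-1}=\C^m$. By (\ref{coker}) we get
$L_pH_k(\PP^n)_{hom}=0$, and Step 2 gives the vanishing for every
rational $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $n\leq 4$ be the dimension. The case $p=0$ is (C). The case
$p\geq n-1$ follows from Lemma \ref{van}(b) and (\ref{coker}). Every
other $p$ equals $1$ or $n-2$.
\end{proof}

\begin{Rem}
Choosing one $W$ that dominates three given birational models shows
that $(\psi\varphi)_*=\psi_*\varphi_*$. Also $\varphi_*$ is the usual
push-forward when $\varphi$ is a morphism. Hence $\varphi_*$ is the
isomorphism obtained in \cite{Hu} from a factorization of $\varphi$
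into blowups and blowdowns.
\end{Rem}

\end{document}
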